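\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Eb}{\mathbf{E}\,}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Non-noise sensitivity and positive entropy]
      {Non-noise sensitivity for random walks with positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tanaka's theorem on the strong failure of noise sensitivity on word hyperbolic groups for small noise parameters. The proof uses no boundary theory, and applies to every random walk on a countable group with finite entropy and positive asymptotic entropy.
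\end{abstract}

\maketitle

\section{Introduction}

Consider a probability measure $\mu$ on a countable group $\Gamma$ with identity $o$. The $\mu$-random walk is the process $w_n=x_1\cdots x_n$, $w_0=o$, whose increments $x_i$ are independent with law $\mu$. Fix $\rho\in[0,1]$. Independently for each $i$, keep $x_i$ with probability $1-\rho$, and otherwise draw a fresh sample from $\mu$ in its place. This produces a second $\mu$-random walk $w_n'$. Can one tell the pair $(w_n,w_n')$ from a pair of independent walks when $n$ is large?

To formulate the question, write $\lambda_n$ for the $n$-th convolution power of a probability measure $\lambda$ on a group, and $\lambda_\diag$ for the image of $\lambda$ under $x\mapsto(x,x)$. The pair $(w_n,w_n')$ is the random walk driven by
\[
\pi^\rho:=\rho\,\mu\times\mu+(1-\rho)\mu_\diag \quad\text{on $\Gamma\times\Gamma$}.
\]
We compare its law $\pi^\rho_n$ with $\mu_n\times\mu_n$ in total variation, where for probability measures $\alpha,\beta$ on a countable set $X$,
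\begin{equation}\label{Eq:TV}
\|\alpha-\beta\|_\TV:=\sup_{A\subset X}|\alpha(A)-\beta(A)|=1-\sum_{x\in X}\min\{\alpha(x),\beta(x)\}.
\end{equation}

\begin{definition}
One says that $(\Gamma,\mu)$ is \textit{$\ell^1$-noise sensitive} when $\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV$ has limit $0$ for each fixed $\rho\in(0,1)$.
\end{definition}

This notion is due to Benjamini and Brieussel, who proved that a non-constant bounded harmonic function rules it out \cite[Theorem 4.1]{BB}. On word hyperbolic groups, Tanaka proved that for small $\rho$ the distance even tends to its largest possible value. On such a group, $\mu$ is \textit{non-elementary} if the subgroup $\gr(\mu)$ generated by its support contains a free group of rank two, and it has \textit{finite first moment} if a word norm $|\cdot|$ is $\mu$-integrable.

\begin{theorem}[Theorem 1.3 in \cite{Tanaka}]\label{Thm:hyp}
Suppose that $\mu$ is a non-elementary probability measure with finite first moment on a word hyperbolic group $\Gamma$. Then there is a $\rho_\ast\in(0,1]$ such that every $\rho\in(0,\rho_\ast)$ satisfies
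\[
\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV\to1 \quad\text{as $n\to\infty$}.
\]
\end{theorem}

Our purpose is to give a simpler proof. The hypotheses enter only through two classical consequences: the Shannon entropy $H(\mu)$ is finite, and the asymptotic entropy $h(\mu)=\lim_n H(\mu_n)/n$ is positive. We thus obtain a more general statement, with an explicit range for $\rho$.

\begin{theorem}\label{Thm:general}
Suppose that $\mu$ is a probability measure on a countable group $\Gamma$ with $H(\mu)<\infty$ and $h(\mu)>0$. Every sufficiently large integer $k$ satisfies
\begin{equation}\label{Eq:k}
\frac1k\Big(\frac32H(\mu_k)+\log2\Big)<2h(\mu).
\end{equation}
If $k\ge1$ satisfies \eqref{Eq:k} and $0\le\rho\le1/(2k)$, then
\[
\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV\to1 \quad\text{as $n\to\infty$}.
\]
\end{theorem}

The only earlier proof of Theorem \ref{Thm:hyp} that we know is the one in \cite{Tanaka}. It obtains the gap $h(\pi^\rho)<2h(\mu)$ for small $\rho$ from the continuity theorem of Erschler and Kaimanovich \cite{EK}, after verifying its strip conditions on $\Gamma\times\Gamma$. It then turns the gap into singularity by proving that the harmonic measures on $(\partial\Gamma)^2$ are exact dimensional, which uses the Shannon theorem, ray approximation and the Bonk--Schramm embedding. We keep Tanaka's plan of exploiting the gap, but work at finite times throughout. The gap holds because, for $\rho\le1/(2k)$, a block of $k$ steps escapes the noise with probability at least $1/2$. Given the gap, the Shannon theorem shows that the likelihood ratio of $\mu_n\times\mu_n$ to $\pi^\rho_n$, evaluated at $(w_n,w_n')$, tends to $0$, and this is the assertion.

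The work closest to our argument is that of Benjamini and Brieussel. In the proof of \cite[Theorem 4.3]{BB} they showed, for finitely supported $\mu$, that $h(\pi^\rho)\to h(\mu)$ as $\rho\to0$, using the upper semicontinuity of asymptotic entropy from \cite{AAV}. Lemma \ref{Lem:gap} below is an explicit substitute for that observation, valid whenever $H(\mu)<\infty$. They also mention the Shannon theorem when relating $\ell^1$-noise sensitivity to entropy \cite[Section 3.1]{BB}, though the issue there is whether the distance tends to $0$. Separating two sequences of measures by the growth rate of their likelihood ratio is standard in information theory, as in the Chernoff--Stein lemma \cite[Chapter 11]{CT}. What we add is that these elementary ideas already give Theorem \ref{Thm:hyp} in full.

We do not recover the dimension formula of \cite{Tanaka}, and we do not decide whether one can always take $\rho_\ast=1$. B\'enard and Tanaka \cite[Theorem 1.1]{BT} showed that one can when $\Gamma$ is a non-elementary word hyperbolic group with infinite abelianization and $\mu$ is symmetric, generates $\Gamma$ and has a finite exponential moment.

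The paper is arranged as follows. Section \ref{Sec:preliminary} states the classical facts that we use, all of which are also used in \cite{Tanaka}. Section \ref{Sec:gap} bounds the entropy of the noisy pair, and Section \ref{Sec:proofs} proves the two theorems. Appendix \ref{Appendix} proves the two lemmas of Section \ref{Sec:preliminary}, so that no result on random walks is taken on trust.

\subsection*{Notations}
Logarithms are natural, with $0\log0:=0$. We write $t^+:=\max\{t,0\}$ for real $t$, and $\lambda_0$ for the point mass at the identity.

\section{Preliminary}\label{Sec:preliminary}

For a probability measure $\alpha$ on a countable set, put $H(\alpha):=-\sum_x\alpha(x)\log\alpha(x)$. The entropy of a measure on a product of two sets is at most the sum of the entropies of its marginals. Moreover, since $t\mapsto-t\log t$ is subadditive,
\begin{equation}\label{Eq:mixture}
H\Big(\frac{\alpha+\beta}2\Big)\le\frac{H(\alpha)+H(\beta)}2+\log2.
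\end{equation}
If $\lambda$ is a probability measure on a countable group with $H(\lambda)<\infty$, then $H(\lambda_{m+n})\le H(\lambda_m)+H(\lambda_n)$, so that
\begin{equation}\label{Eq:h}
h(\lambda):=\lim_{n\to\infty}\frac{H(\lambda_n)}n=\inf_{k\ge1}\frac{H(\lambda_k)}k.
\end{equation}

The first lemma is a weak form of the Shannon theorem of Derriennic \cite{Derriennic} and Kaimanovich and Vershik \cite[Theorem 2.1]{KV}. The second is also classical (cf.\ \cite{KV}).

\begin{lemma}\label{Lem:Shannon}
Let $\lambda$ be a probability measure on a countable group with $H(\lambda)<\infty$, and let $z_n$ be the $\lambda$-random walk. Then
\[
-\frac1n\log\lambda_n(z_n)\to h(\lambda)\quad\text{in probability as $n\to\infty$}.
\]
\end{lemma}

\begin{lemma}\label{Lem:positive}
Let $\mu$ be a probability measure with finite first moment on a finitely generated group. Then $H(\mu)<\infty$. If in addition $\gr(\mu)$ is non-amenable, then $h(\mu)>0$.
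\end{lemma}

\section{The entropy of the noisy pair}\label{Sec:gap}

Let $\mu$ be a probability measure on a countable group with $H(\mu)<\infty$. Both marginals of $\pi^\rho_n$ are $\mu_n$. In particular, $H(\pi^\rho)\le2H(\mu)<\infty$.

\begin{lemma}\label{Lem:gap}
For every integer $k\ge1$ and every $0\le\rho\le1/(2k)$,
\[
H(\pi^\rho_k)\le\frac32H(\mu_k)+\log2.
\]
\end{lemma}

\begin{proof}
Since $\pi^\rho\ge(1-\rho)\mu_\diag$ pointwise and $(1-\rho)^k\ge1-k\rho\ge1/2$, we have $\pi^\rho_k\ge\frac12(\mu_k)_\diag$. Hence
\[
\pi^\rho_k=\frac{(\mu_k)_\diag+\sigma}2
\]
for a probability measure $\sigma$. Comparing marginals, we see that both marginals of $\sigma$ are $\mu_k$, so $H(\sigma)\le2H(\mu_k)$. As $H((\mu_k)_\diag)=H(\mu_k)$, the claim follows from \eqref{Eq:mixture}.
\end{proof}

\section{Proofs of Theorems \ref{Thm:hyp} and \ref{Thm:general}}\label{Sec:proofs}

\begin{proof}[Proof of Theorem \ref{Thm:general}]
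The left side of \eqref{Eq:k} tends to $\frac32h(\mu)$ as $k\to\infty$. Since $h(\mu)>0$, the inequality holds for all large $k$. Fix $k$ satisfying \eqref{Eq:k}, and let $0\le\rho\le1/(2k)$. By \eqref{Eq:h} and Lemma \ref{Lem:gap},
\[
h(\pi^\rho)\le\frac{H(\pi^\rho_k)}k<2h(\mu).
\]
Let $(w_n,w_n')$ be the $\pi^\rho$-random walk, and put
\[
R_n:=\frac{\mu_n(w_n)\,\mu_n(w_n')}{\pi^\rho_n(w_n,w_n')},
\]
which is almost surely positive and finite. Lemma \ref{Lem:Shannon}, applied to each of the $\mu$-random walks $w_n$ and $w_n'$ and to the $\pi^\rho$-random walk $(w_n,w_n')$, gives
\[
\frac1n\log R_n\to h(\pi^\rho)-2h(\mu)<0\quad\text{in probability}.
\]
Thus $R_n\to0$ in probability. By \eqref{Eq:TV} and bounded convergence,
\[
1-\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV
=\sum_{x,y\in\Gamma}\min\{\pi^\rho_n(x,y),\,\mu_n(x)\mu_n(y)\}
=\Eb\min\{1,R_n\}\to0.
\]
This proves the theorem.
\end{proof}

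\begin{proof}[Proof of Theorem \ref{Thm:hyp}]
The group $\Gamma$ is finitely generated, and $\gr(\mu)$ is non-amenable because it contains a free group of rank two. By Lemma \ref{Lem:positive}, Theorem \ref{Thm:general} applies, and we take $\rho_\ast=1/(2k)$ for any $k$ satisfying \eqref{Eq:k}.
\end{proof}

\begin{remark}
The companion result \cite[Theorem 1.2]{Tanaka}, derived there from \cite[Theorem 4.1]{BB}, says that for non-elementary $\mu$ the distance stays bounded away from $0$ for every $\rho<1$, with no moment condition. It is not needed above, but it too can be proved without the boundary, by a variant of the argument in \cite{BB}.

The non-amenable group $G=\gr(\mu)$ carries a non-constant function $u\colon G\to[0,1]$ that is harmonic, i.e., $u(g)=\sum_x\mu(x)u(gx)$. Indeed, let $M$ be a weak-$\ast$ cluster point of $N^{-1}\sum_{n<N}\mu_n$ in $\ell^\infty(G)^\ast$. The functions $g\mapsto M(f(g\,\cdot))$ for $f\colon G\to[0,1]$ are harmonic, and if they were all constant, then $M$ would be an invariant mean. Since the support of $\mu$ generates $G$, after replacing $u$ by a left translate we have $v:=\sum_x\mu(x)(u(x)-u(o))^2>0$.

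Let the $\sigma$-field $\mathcal F_n$ record which of the first $n$ increments are kept, and the values of those that are. Given $\mathcal F_n$, the elements $w_n$ and $w_n'$ are independent and identically distributed. Testing against the function $u(x)u(y)$, we get for all $n\ge1$,
\begin{align*}
\|\pi^\rho_n-\mu_n\times\mu_n\|_\TV
&\ge\Eb[u(w_n)u(w_n')]-(\Eb u(w_n))^2\\
&=\Var\big(\Eb[u(w_n)\mid\mathcal F_n]\big)
\ge\Var\big(\Eb[u(w_n)\mid\mathcal F_1]\big)=(1-\rho)v.
\end{align*}
The last equality holds because $\Eb[u(w_n)\mid\mathcal F_1]$ equals $u(x_1)$ if $x_1$ is kept, and $u(o)$ otherwise.
\end{remark}

\appendix

\section{Proofs of Lemmas \ref{Lem:Shannon} and \ref{Lem:positive}}\label{Appendix}

Neither argument is new. The first is the usual blocking argument for mean convergence of a subadditive process. The second relates entropy increments to asymptotic invariance, in the manner of \cite{Derriennic} and \cite{KV}.

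\begin{proof}[Proof of Lemma \ref{Lem:Shannon}]
Put $I_n:=-\frac1n\log\lambda_n(z_n)$ and $h:=h(\lambda)$. Fix $k\ge1$ and write $n=mk+r$ with $0\le r<k$. Grouping the increments into blocks gives $z_n=y_1\cdots y_m\,y$, where the $y_j:=z_{(j-1)k}^{-1}z_{jk}$ are independent with law $\lambda_k$, and $y$ has law $\lambda_r$. By the definition of convolution, $\lambda_n(z_n)\ge\lambda_k(y_1)\cdots\lambda_k(y_m)\lambda_r(y)$, that is,
\[
I_n\le-\frac1n\sum_{j=1}^m\log\lambda_k(y_j)-\frac1n\log\lambda_r(y).
\]
As $n\to\infty$, the first term tends to $H(\lambda_k)/k$ in $L^1$ by the law of large numbers, and the second has $L^1$-norm $H(\lambda_r)/n\le kH(\lambda)/n\to0$. Therefore
\[
\limsup_{n\to\infty}\Eb(I_n-h)^+\le\frac{H(\lambda_k)}k-h.
\]
Letting $k\to\infty$ shows that $\Eb(I_n-h)^+\to0$. Since $\Eb I_n=H(\lambda_n)/n\to h$ and $|t|=2t^+-t$, we conclude that $\Eb|I_n-h|\to0$.
\end{proof}

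\begin{proof}[Proof of Lemma \ref{Lem:positive}]
Balls grow at most exponentially, so $\sum_xe^{-c|x|}<\infty$ for some $c>0$. The inequality $\log a\le a$ with $a=e^{-s}/t$ gives $-t\log t\le st+e^{-s}$. Taking $t=\mu(x)$ and $s=c|x|$, we find
\[
H(\mu)\le c\sum_x|x|\mu(x)+\sum_xe^{-c|x|}<\infty.
\]

Now suppose that $h(\mu)=0$; we show that $\gr(\mu)$ is amenable. Write $x\alpha(y):=\alpha(x^{-1}y)$ for the left translate of a measure $\alpha$. We use Pinsker's inequality \cite[Chapter 11]{CT}, which states that
\[
D(\alpha\,\|\,\beta):=\sum_y\alpha(y)\log\frac{\alpha(y)}{\beta(y)}\ge2\|\alpha-\beta\|_\TV^2
\]
for probability measures $\alpha$ and $\beta$. Since $\mu_{n+1}=\sum_x\mu(x)\,x\mu_n$ and $H(x\mu_n)=H(\mu_n)$,
\begin{equation}\label{Eq:increment}
H(\mu_{n+1})-H(\mu_n)=\sum_x\mu(x)D(x\mu_n\,\|\,\mu_{n+1})\ge2\sum_x\mu(x)\|x\mu_n-\mu_{n+1}\|_\TV^2.
\end{equation}
Let $\theta_N:=N^{-1}\sum_{n=0}^{N-1}\mu_n$, a probability measure on $\gr(\mu)$. If $\mu(x)>0$, then by the Cauchy--Schwarz inequality and \eqref{Eq:increment},
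\[
\|x\theta_N-\theta_N\|_\TV
\le\frac1N+\frac1N\sum_{n=0}^{N-1}\|x\mu_n-\mu_{n+1}\|_\TV
\le\frac1N+\sqrt{\frac{H(\mu_N)}{2N\mu(x)}}\to0.
\]
The elements $x$ with $\|x\theta_N-\theta_N\|_\TV\to0$ form a subgroup, which therefore contains $\gr(\mu)$. Any weak-$\ast$ cluster point of $\theta_N$ in $\ell^\infty(\gr(\mu))^\ast$ is thus a left-invariant mean, and $\gr(\mu)$ is amenable.
\end{proof}

\end{document}
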